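\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\G}{\mathcal G}
\newcommand{\dist}{\operatorname{dist}}

\title{Simultaneous Representation of Unit Interval Graphs\\ via Shortest Closed Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simultaneous representation of several graphs uses the same object for a vertex in every graph that contains it. In the \emph{sunflower case}, any two of the graphs have the same subgraph in common. Rutter, Strash, Stumpf and Vollmer proved that in this case a simultaneous \emph{unit} interval representation can be found, if there is one, in time $O(|V|\cdot|E|)$, where $(V,E)$ is the union of the graphs. Their algorithm rests on a characterization by forbidden chain-bar conflicts, whose proof builds a vertex order in two intricate sweeps.

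We give a short proof of both the characterization and the time bound. The positions of the intervals are subject to difference constraints, and a shortest closed walk that makes these constraints infeasible displays a conflict wherever it turns back. The algorithm consists of breadth-first searches, one 2-SAT formula and one run of the Bellman--Ford algorithm. A part of the same formula recognizes sunflower \emph{proper} interval graphs in linear time without PQ-trees.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An \emph{interval representation} of a graph assigns a closed real interval to each vertex, in such a way that two intervals meet exactly when their vertices are adjacent. It is \emph{proper} if no interval is a proper subset of another, and \emph{unit} if every interval has length one. Several graphs $G_1,\dots,G_k$ are represented \emph{simultaneously} if each of them has a representation and every vertex receives the same interval in all graphs that contain it.

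Jampani and Lubiw~\cite{JL12} initiated the study of simultaneous representations for classes of intersection graphs. They recognized pairs of simultaneous interval graphs in polynomial time~\cite{JL10}, and Bl\"asius and Rutter~\cite{BR16} did so in linear time. When $k$ is part of the input the problem is NP-complete, as shown by Bok and Jedli\v{c}kov\'a~\cite{BJ18}. This directs attention to the \emph{sunflower case}, in which all pairs of graphs have the same intersection. For interval graphs, Rutter and Stumpf~\cite{RS23} solved this case in linear time.

A single graph has a proper interval representation if and only if it has a unit one~\cite{Rob69}. Rutter, Strash, Stumpf and Vollmer~\cite{RSSV} observed that this fails for sunflowers: take two paths, with two and with four edges, that share only their ends. They recognize sunflower proper interval graphs in linear time and, as their main result, sunflower unit interval graphs in time $O(|V|\cdot|E|)$, where $(V,E)$ is the union of the graphs. The core of their work is a characterization. Once consistent left-to-right orders of the graphs are fixed, the only obstacle to unit lengths is a \emph{conflict}: two shared vertices are held together by a path in one graph and pushed apart by an equally long independent sequence in another.

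Their proof, as given in the full arXiv version of~\cite{RSSV}, passes to a graph sandwich problem. A first sweep (\emph{scouting}) enlarges a partial order while maintaining three invariants. Each of its steps treats every pair of graphs separately and then proves that the union of the results is transitive. A second sweep (\emph{zipping}) makes the order linear while maintaining four invariants. The order is then turned into a sandwich graph, and that graph into unit intervals. To search for the left-to-right orders they use PQ-trees and a classification of the components that can be reversed alone or in groups.

\paragraph{Our Results.}
We reprove the characterization (Theorem~\ref{thm:char}) and both recognition results (Theorems~\ref{thm:proper} and~\ref{thm:main}) for any number of graphs and with the same running times. The statements are those of~\cite{RSSV}; the contribution is a simpler proof. We do not revisit the hardness results of~\cite{RSSV} for graphs that do not form a sunflower.

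One extremal argument, Lemma~\ref{lem:walk}, replaces both sweeps and the sandwich graph. We encode the requirements on the intervals in a digraph with weights $-1$, $0$ and $1$, and consider a closed walk of weight at most zero with as few arcs as possible. It can change direction only at shared vertices. From a point where it turns back, we follow it in both directions at equal speed until one side meets a shared vertex. The two pieces traced in this way give a conflict. The search for the orders is also shorter, since every component simply gets a Boolean variable of its own. We use no result of~\cite{RSSV}, only standard facts on orderings of a single proper interval graph, on 2-SAT and on shortest paths.

Several ideas are borrowed. Simultaneous enumerations, chains, bars and conflicts come from~\cite{RSSV}. So do the ideas of merging endpoint orders in the proper case, of using connectivity to fix the order of the shared graph, of measuring distances in the union graph, and of choosing reversals by 2-SAT. Describing the unit representations of one graph by a sparse weighted digraph goes back to Pirlot~\cite{Pir90}; see also Klav\'ik et al.~\cite{KKO17} and Soulignac~\cite{Sou17}. Isaak~\cite{Isa09} and Boyadzhiyska, Isaak and Trenk~\cite{BIT18} derive forbidden suborders of a single interval order from negative cycles, which they shorten. Lemma~\ref{lem:walk} follows this method. What we add is the treatment of walks that pass through many graphs.

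\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and states the tools we cite. Section~\ref{sec:proper} describes the consistent orders by a 2-SAT formula, which settles the proper case. Section~\ref{sec:unit} proves the characterization for unit intervals and derives the algorithm. All proofs are given in full where the statements appear.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Graphs, Potentials, and 2-SAT}

The size of a graph $H$ is $|H|=|V(H)|+|E(H)|$. We write $N[v]$ for the closed neighborhood of $v$ and $\dist_H$ for the distance in $H$. A closed walk in a digraph has at least one arc and is read cyclically.

\begin{proposition}[Bellman--Ford; see {\cite[Section 24.4]{CLRS}}]
\label{prop:bf}
If a digraph with $n$ vertices, $m$ arcs and arc weights $c$ has no cycle of negative weight, then there are numbers $x(v)$ with $x(v)-x(u)\le c(u,v)$ for all arcs $(u,v)$. They can be computed in time $O(n(n+m))$.
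\end{proposition}

\begin{proposition}[\cite{APT79}]
\label{prop:sat}
In linear time one can find a satisfying assignment of a 2-SAT formula or determine that there is none.
\end{proposition}

\subsection{Proper Interval Graphs and Their Enumerations}

A \emph{block} of a graph is a maximal set of vertices with the same closed neighborhood. A \emph{straight enumeration} is a linear order of the blocks in which every closed neighborhood consists of consecutive blocks. We write $u<v$ if the block of $u$ precedes that of $v$, and $u\le v$ if it precedes or equals it. Applying the definition first to $N[u]$ and then to $N[v']$ gives the \emph{umbrella property}:
\begin{equation}
\label{eq:U}
u\le u'\le v'\le v \ \text{ and }\ v\in N[u] \quad\Longrightarrow\quad v'\in N[u']. \tag{U}
\end{equation}
A representation \emph{realizes} the enumeration if, whenever $u<v$, the interval of $u$ starts strictly to the left of the interval of $v$.

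\begin{proposition}[\cite{DHH96}]
\label{prop:straight}
Every proper interval representation realizes a straight enumeration. A straight enumeration of a connected graph is unique up to reversal. In linear time one can find a straight enumeration of a graph or determine that there is none.
\end{proposition}

\begin{observation}
\label{obs:basic}
The following hold in every straight enumeration.
\begin{enumerate}[(i)]
\item An induced path with at least two edges is strictly increasing or strictly decreasing.
\item If two disjoint vertex sets induce connected subgraphs and no edge joins them, then one of them lies entirely before the other.
\end{enumerate}
\end{observation}

\begin{proof}
For (i), let $a,b,c$ be consecutive on the path. If $b$ is not strictly between $a$ and $c$, then one of $a,c$ lies weakly between $b$ and the other, and \eqref{eq:U} makes $a$ and $c$ adjacent. For (ii), by \eqref{eq:U} no vertex of one set lies weakly between two equal or adjacent vertices of the other. So each set lies strictly on one side of each vertex of the other set, and the claim follows.
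\end{proof}

In particular, the straight enumerations of a graph are exactly the concatenations of straight enumerations of its components, taken in any order.

\subsection{Sunflower Graphs}

A \emph{sunflower graph} is a tuple $\G=(G_1,\dots,G_k)$ of graphs together with a \emph{shared graph} $S$ such that $G_i\cap G_j=S$ for all $i\ne j$. For $k=1$ we take $S=G_1$. We put $V_i=V(G_i)$ and $|\G|=\sum_i|G_i|$, and we denote the union of the graphs by $G=(V,E)$, with $n=|V|$. The vertices of $S$ are \emph{shared}. Every other vertex lies in exactly one $G_i$ and is \emph{private}.

A simultaneous representation can exist only if $S$ is an induced subgraph of every $G_i$. This is checked in linear time, and we assume it from now on. Every $G_i$ is then an induced subgraph of $G$, so we may speak of adjacency without naming the graph. We call $\G$ \emph{connected} if $G$ is. An algorithm may treat the components of $G$ one by one and place their representations side by side.

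\section{Sunflower Proper Interval Graphs}
\label{sec:proper}

We first reduce the proper case to choosing consistent straight enumerations. We then encode all such choices in a formula, which Section~\ref{sec:unit} will extend.

\subsection{Characterization}

Let $\zeta=(\zeta_1,\dots,\zeta_k)$ consist of one straight enumeration for each $G_i$, and write $<_i$ and $\le_i$ for the relations of $\zeta_i$. We call $\zeta$ a \emph{simultaneous enumeration} if there are no shared vertices $s,t$ and indices $i,j$ with $s<_i t$ and $t<_j s$. A simultaneous representation \emph{realizes} $\zeta$ if it realizes every $\zeta_i$. The \emph{reversal} of $\zeta$ is obtained by reversing every $\zeta_i$.

\begin{lemma}
\label{lem:order}
Given a simultaneous enumeration, one can compute in time $O(|\G|+n^2)$ a linear order $\prec$ of $V$ such that $u<_i v$ implies $u\prec v$ for every $i$.
\end{lemma}

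\begin{proof}
Sort the shared vertices by the sum, over all $i$, of the positions of their blocks in $\zeta_i$. If $s<_i t$, then $s\le_j t$ for all $j$, so $s$ has the smaller sum. Thus the list is non-decreasing in every $\zeta_i$. Now insert the private vertices one at a time, putting a vertex of $G_i$ at a place that keeps the listed vertices of $G_i$ non-decreasing in $\zeta_i$.
\end{proof}

For $u,v\in V_i$, the relation $u\preceq v$ implies $u\le_i v$. Hence \eqref{eq:U} also holds for $\preceq$, provided that all four vertices lie in one $V_i$.

\begin{theorem}
\label{thm:enum}
Every simultaneous proper interval representation realizes a simultaneous enumeration, and every simultaneous enumeration is realized by such a representation.
\end{theorem}

\begin{proof}
The first claim follows from Proposition~\ref{prop:straight}, because a shared vertex has the same interval in all graphs. For the second, identify $V$ with $\{1,\dots,n\}$ in the order $\prec$. For $v\in V_i$ let $f_i(v)$ be the last vertex of $N[v]\cap V_i$. By \eqref{eq:U}, $f_i$ is non-decreasing, and two vertices $u\prec v$ of $G_i$ are adjacent if and only if $v\preceq f_i(u)$. So the intervals $[v,\,f_i(v)+v/(n+1)]$ represent $G_i$. Their endpoints are distinct, and both the left and the right endpoints appear in the order $\prec$. In particular the representation is proper, and the order of the endpoints of the shared intervals is determined by $\prec$ and $S$ alone. Applying a suitable increasing bijection of $\mathbb R$ to each of the $k$ representations makes these endpoints coincide.
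\end{proof}

\subsection{A Formula for the Simultaneous Enumerations}

Fix a straight enumeration of each component $C$ of each $G_i$, and let a Boolean variable $z_C$ say whether it is reversed. Components of different graphs get different variables, even if they are equal. Once the components of every $G_i$ have been put in an order, each assignment $z$ yields, by concatenation, a tuple $\zeta(z)$ of straight enumerations.

\begin{lemma}
\label{lem:formula}
Let $\G$ be connected. In time $O(|\G|)$ one can either determine that $\G$ has no simultaneous enumeration, or compute an order of the components of every $G_i$ and a 2-SAT formula $\Phi$, in the variables $z_C$ and some auxiliary ones, with the following properties.
\begin{enumerate}[(i)]
\item For every satisfying assignment $z$, the tuple $\zeta(z)$ is a simultaneous enumeration.
\item Every simultaneous enumeration, or its reversal, is $\zeta(z)$ for a satisfying assignment $z$.
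\end{enumerate}
\end{lemma}

\begin{proof}
Reject if some component has no straight enumeration. If $S$ is empty, there is just one component in total and the empty formula works. Otherwise call the components of $S$ \emph{pieces}. Since $G$ is connected, every component $C$ of every $G_i$ contains a piece. By Observation~\ref{obs:basic}(ii), the pieces in $C$ follow one another in its enumeration. Let $Q$ be the simple graph on the pieces in which two pieces are joined if they are consecutive in one of these sequences. It is connected, because cutting a path of $G$ at its shared vertices leaves subpaths that each lie in one $G_i$.

In a simultaneous enumeration, all $\zeta_i$ list the pieces in the same order. Each component occupies an interval of its $\zeta_i$ and is enumerated as we fixed or in reverse. So every edge of $Q$ joins two pieces that are consecutive in the common order, and $Q$, being connected, is the path that visits the pieces in this order. We therefore reject unless $Q$ is a path. We number the pieces along $Q$ and order the components of each $G_i$ by the subpaths of $Q$ that they contain. Then every simultaneous enumeration, or its reversal, is $\zeta(z)$ for an assignment $z$ such that
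\begin{enumerate}[(A)]
\item the pieces in each component appear in increasing order, and
\item no edge $st$ of $S$ has $s<_i t$ and $t<_j s$ for some $i,j$.
\end{enumerate}
Conversely, (A) and (B) make $\zeta(z)$ a simultaneous enumeration. Indeed, (A) takes care of shared vertices in different pieces and (B) of adjacent ones. Two non-adjacent vertices of one piece are joined by an induced path in $S$. By Observation~\ref{obs:basic}(i) this path is strictly monotone in every $\zeta_i$, and by (B) it always has the same direction.

Condition (A) is a unit clause for each component with at least two pieces. For (B), give each edge $st$ of $S$ a variable $e_{st}$ and write $e_{ts}$ for its negation. Whenever a value of $z_C$ puts $s$ strictly before its shared neighbor $t$, add the clause saying that this value implies $e_{st}$. These clauses can be satisfied for a given $z$ exactly when (B) holds. Each $G_i$ contributes $O(|G_i|)$ clauses and edges of $Q$, and all of them are found in linear time.
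\end{proof}

Theorem~\ref{thm:enum}, Lemma~\ref{lem:formula} and Proposition~\ref{prop:sat} together give the first recognition result.

\begin{theorem}
\label{thm:proper}
Whether a sunflower graph $\G$ has a simultaneous proper interval representation can be decided in time $O(|\G|)$.
\end{theorem}

\section{Sunflower Unit Interval Graphs}
\label{sec:unit}

Section~\ref{sec:char} determines which simultaneous enumerations can be realized with unit intervals. Section~\ref{sec:algo} adds this condition to $\Phi$ and computes the intervals.

\subsection{Simultaneous Enumerations with Unit Representations}
\label{sec:char}

Fix a simultaneous enumeration $\zeta$; here $\G$ need not be connected. A sequence $v_0<_i v_1<_i\dots<_i v_p$ with $p\ge1$ is a \emph{chain} of length $p$ in $G_i$ if it is a path, and a \emph{bar} of length $p$ if it is an independent set. By \eqref{eq:U}, it is a bar as soon as consecutive vertices are non-adjacent. A \emph{conflict} consists of a chain and a bar, possibly in different graphs, that both lead from a shared vertex $s$ to a shared vertex $t$, the bar being at least as long as the chain.

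For the algorithm we need a variant. A bar of length $p$ from a shared vertex $s$ to a shared vertex $t$ is \emph{overlong} if $\dist_G(s,t)\le p$. The bar of a conflict is always overlong.

\begin{theorem}
\label{thm:char}
For a simultaneous enumeration $\zeta$ of a sunflower graph, the following are equivalent.
\begin{enumerate}[(a)]
\item Some simultaneous unit interval representation realizes $\zeta$.
\item There is no conflict.
\item There is no overlong bar whose second vertex is private.
\end{enumerate}
\end{theorem}

Take the order $\prec$ from Lemma~\ref{lem:order}; \emph{left} and \emph{right} refer to it. For vertices $u,v$ that lie in a common $V_i$, define
\[
w(u,v)=
\begin{cases}
-1 & \text{if } v\prec u \text{ and } v\notin N[u],\\
0 & \text{if } v\prec u \text{ and } v\in N[u],\\
1 & \text{if } v\succeq u \text{ and } v\in N[u],\\
\infty & \text{if } v\succ u \text{ and } v\notin N[u].
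\end{cases}
\]
The number $w(u,v)$ is meant as an upper bound on the position of $v$ minus the position of $u$. Let $D$ be the digraph on $V$ whose arcs are the pairs $(u,v)$ of finite weight $w(u,v)$. Note that an arc with a private end lies in the graph of that end.

Closed neighborhoods are consecutive within $V_i$. So $w(u,v)$ passes through its values in the order $-1,0,1,\infty$ when $v$ moves to the right in $V_i$, and also when $u$ moves to the left. In other words, for vertices of one $V_i$,
\begin{equation}
\label{eq:M}
u\preceq u' \ \text{ and }\ v'\preceq v \quad\Longrightarrow\quad w(u',v')\le w(u,v). \tag{M}
\end{equation}

\begin{lemma}
\label{lem:walk}
If $D$ has a closed walk of weight at most $0$, then there is a conflict in which the second vertex of the bar is private.
\end{lemma}

\begin{proof}
Let $W$ be such a walk with as few arcs as possible. Loops have weight $1$, so $W$ has at least two arcs. We use minimality only through the following claim.

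\medskip\noindent
\emph{Claim. Let $P$ be a subwalk of $W$ from $u$ to $v$ with at least one arc and non-negative weight. If $u$ and $v$ lie in a common $V_i$, then $u\prec v$, unless $P$ is all of $W$, in which case $u=v$.}

\medskip
Suppose that $v\preceq u$ and that $P$ is not all of $W$. The rest of $W$ leads from $v$ to $u$, has at least one arc, and has weight at most $0$. If $v$ is private, the first arc of the rest lies in $G_i$, and we move its tail from $v$ to $u$. If $v$ is shared, the last arc of the rest lies in a graph that also contains $v$, and we move its head from $u$ to $v$. In both cases the walk closes up, and by \eqref{eq:M} its weight does not grow. This contradicts the choice of $W$ and proves the claim.

\medskip
Applied to single arcs, the claim says that the arcs of $W$ of weight $0$ or $1$ lead strictly to the right. Hence every arc of $W$ is either an edge traversed to the right, with weight $1$, or a non-edge traversed to the left, with weight $-1$. Both kinds occur, since $W$ is closed.

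Next, $W$ changes direction only at shared vertices. Suppose that it does so at a private vertex $y$, coming from $u$ and going on to $v$. The three vertices lie in one graph, and the two arcs have total weight $0$, so $u\preceq v$ by the claim. Thus either $u\preceq v\prec y$ with $uy\in E$ and $vy\notin E$, or $y\prec u\preceq v$ with $yv\in E$ and $yu\notin E$. Both contradict \eqref{eq:U}.

Now choose a place where $W$ turns from moving right to moving left. The vertex $t$ at this place is shared. Let $p\ge1$ be least such that $W$ is at a shared vertex $p$ steps before or $p$ steps after this place; it exists because $W$ returns to $t$. All vertices passed in between are private, so on either side of $t$ the walk keeps its direction and stays in one graph for $p$ steps. We obtain a subwalk
\[
c_0\prec c_1\prec\dots\prec c_p\;=\;t\;=\;b_p\succ\dots\succ b_1\succ b_0
\]
whose first half consists of $p$ edges of some $G_i$ and whose second half consists of $p$ non-edges of some $G_j$. The halves have no arc in common, as their directions differ, and the total weight is $0$. One of $c_0,b_0$ is shared; call it $s$. In particular $c_0$ and $b_0$ lie in a common graph, and the claim gives
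\[
c_0\preceq s\preceq b_0\prec t .
\]

By \eqref{eq:U}, $s$ is not adjacent to $b_1$, so $s,b_1,\dots,b_p$ is a bar of length $p$ in $G_j$. On the other hand, $c_{q-1}\preceq s\prec c_q$ for some $q$, and by \eqref{eq:U} the sequence $s,c_q,\dots,c_p$ is a path in $G_i$ with at most $p$ edges. The bar shows that $s$ and $t$ are non-adjacent. Hence $p\ge2$, so $b_1$ is private. Moreover, a shortest $s$--$t$ path in $G_i$ is induced and has at least two edges, so by Observation~\ref{obs:basic}(i) it is a chain. Its length is at most $p$, and it forms a conflict with the bar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Assume (a). The left endpoint changes by at most $1$ along any edge of $G$, and it grows by more than $1$ in each step of a bar. So no bar is overlong, which gives (b) and (c).

Assume (b) or (c). By Lemma~\ref{lem:walk}, every closed walk in $D$ has weight at least $1$. A cycle has at most $n$ arcs, so there is no negative cycle for the weights $w-1/n$. Proposition~\ref{prop:bf} yields numbers $x(v)$ with
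\begin{equation}
\label{eq:x}
x(v)-x(u)\le w(u,v)-1/n
\end{equation}
for all arcs $(u,v)$. For $u\prec v$ in $V_i$, this gives $0<x(v)-x(u)<1$ if $u$ and $v$ are adjacent, and $x(v)-x(u)>1$ if they are not. So the intervals $[x(v),x(v)+1]$ represent every $G_i$ and realize $\zeta$.
\end{proof}

\subsection{Recognizing Sunflower Unit Interval Graphs}
\label{sec:algo}

\begin{theorem}
\label{thm:main}
Let $\G=(G_1,\dots,G_k)$ be a sunflower graph with union $(V,E)$. In time $O(|\G|+|V|\cdot|E|)$ one can decide whether $\G$ has a simultaneous unit interval representation, and compute one if it does.
\end{theorem}

The term $|\G|$ is the time needed to read the input. If no graph is listed twice and $G$ has no isolated vertex, then $k\le|V|+1$ and $|G_i|=O(|E|)$, so the whole bound is $O(|V|\cdot|E|)$.

\begin{proof}
We may assume that $G$ is connected and has an edge, so that $n=O(|E|)$. Apply Lemma~\ref{lem:formula}, and reject if it does.

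\medskip\noindent
\emph{Condition (c) is a 2-SAT condition.}
Let $u$ be a private vertex of $G_j$ and let $t$ be shared. Let $C$ and $C'$ be their components in $G_j$, which may be equal. With respect to $\zeta(z)$, let $L$ be the set of shared vertices $s<_j u$ that are not adjacent to $u$, and let $\beta(t)$ be the greatest length of a bar from $u$ to $t$ in $G_j$, or $-\infty$ if there is none. Any vertex of $L$ can be put in front of any such bar. Hence an overlong bar with second vertex $u$ and last vertex $t$ exists if and only if
\begin{equation}
\label{eq:bad}
\dist_G(L,t)\le\beta(t)+1,
\end{equation}
where the distance from the empty set is $\infty$. The order of the components is fixed. Therefore $L$ depends only on $z_C$, and the set of vertices $v$ with $u\le_j v\le_j t$, which determines $\beta(t)$, depends only on $z_C$ and $z_{C'}$. For each choice of values of these variables that makes \eqref{eq:bad} true, we add to $\Phi$ the clause forbidding that choice. Doing so for all $u$ and $t$ gives a 2-SAT formula $\Psi$ with $O(n^2)$ new clauses.

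If $z$ satisfies $\Psi$, then $\zeta(z)$ is a simultaneous enumeration with property (c), so Theorem~\ref{thm:char} provides a simultaneous unit interval representation. Conversely, such a representation or its mirror image realizes $\zeta(z)$ for an assignment $z$ satisfying $\Phi$, by Theorem~\ref{thm:enum} and Lemma~\ref{lem:formula}. By Theorem~\ref{thm:char}, $z$ satisfies $\Psi$.

\medskip\noindent
\emph{Finding the clauses.}
Fix $u$. Choose a value for $z_C$ and one common value for the variables of all other components of $G_j$. These four choices cover all values of $z_C$ and $z_{C'}$, for every $t$ at once. For each choice, one breadth-first search from $L$ in $G$ gives all distances $\dist_G(L,t)$. To find the numbers $\beta(t)$, put $g_0=u$ and, as long as possible, let $g_{q+1}$ be a first vertex of $\zeta_j$ that comes after $g_q$ and is not adjacent to it. By \eqref{eq:U} and induction, every bar $u=b_0,b_1,\dots$ in $G_j$ has $g_q\le_j b_q$. Conversely, if $q\ge1$ and $g_q\le_j t$, then $g_0,\dots,g_{q-1},t$ is a bar. So $\beta(t)$ is the largest $q\ge1$ with $g_q\le_j t$, if there is one, and a single scan of $G_j$ finds all these numbers. We spend $O(|E|)$ time per vertex $u$. With Proposition~\ref{prop:sat}, we can thus build and solve $\Psi$ within the stated time.

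\medskip\noindent
\emph{Computing the intervals.}
Given a solution $z$, compute $\prec$ for $\zeta(z)$. It remains to solve \eqref{eq:x}, but $D$ may have too many arcs of weight $-1$. Let the \emph{home} of a private vertex be its graph $G_i$, and let the home of a shared vertex be $S$. Of the arcs of weight $-1$, keep only those that join a vertex to its nearest non-neighbor in its home, on the left or on the right. These are at most $2n$ arcs, found in time $O(n^2)$. Keep also the $2|E|$ arcs between adjacent vertices. By Lemma~\ref{lem:walk} and Proposition~\ref{prop:bf}, we can solve \eqref{eq:x} for the kept arcs in time $O(n|E|)$.

The solution satisfies the discarded constraints too. Let $u\prec v$ be non-adjacent in $G_i$. One of the two has the other in its home, so we kept an arc $(v',u')$ of weight $-1$ with $u',v'\in V_i$ and $u\preceq u'\prec v'\preceq v$. In particular, any two consecutive vertices of $V_i$, adjacent or not, are joined by a kept arc that leads to the left. So $x$ increases along $V_i$, and $x(v)-x(u)\ge x(v')-x(u')\ge1+1/n$. We output the intervals $[x(v),x(v)+1]$.
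\end{proof}

\section{Conclusion}

We have reproved the results of Rutter, Strash, Stumpf and Vollmer on sunflower proper and unit interval graphs. The argument has three parts: a formula for the simultaneous enumerations, a shortest closed walk that exposes a conflict, and additional clauses that exclude conflicts. In the second part, the sunflower structure enters in just two ways. A private vertex confines the walk to one graph, and a shared vertex can replace an end of an arc in any graph.

\paragraph{Future Work.}
Rutter et al.~\cite{RSSV} ask whether the unit case can be solved in linear time, and we do not answer this. In our algorithm the main costs are the search from every private vertex and the Bellman--Ford computation. For a single graph, the structure of the constraint digraph permits a linear-time construction of unit intervals~\cite{Sou17}. It would be interesting to know whether this extends to a sunflower with a given simultaneous enumeration.

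\end{document}
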